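\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\newtheorem{question}[thm]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\Jbd}{J^{\mathrm{bd}}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title[Ultrafilter numbers at successors of singular cardinals]{The ultrafilter number at the successor of a strong limit singular cardinal}
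\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Kunen's problem, whether a uniform ultrafilter over $\ka$ can be generated by fewer than $2^\ka$ sets, at successors of singular cardinals. Raghavan and Shelah showed that $\fraku(\aleph_{\om+1})<2^{\aleph_{\om+1}}$ is consistent. We prove in $\ZFC$ that this inequality is impossible if $\aleph_\om$ is strong limit. More generally, $\fraku(\mu^+)=2^{\mu^+}$ whenever $\mu<\aleph_\mu$ is a strong limit singular cardinal which has uncountable cofinality or is of the form $\theta^{+\om}$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{character} $\chi(\calU)$ of an ultrafilter $\calU$ is the least size of a base for $\calU$, and $\fraku(\ka)$ is the least character of a uniform ultrafilter over $\ka$. We always have $\ka^+\le\fraku(\ka)\le 2^\ka$. Kunen asked whether the second inequality can be strict for $\ka=\om_1$. Following Benhamou, Moore and Serafin \cite{BMS}, we call the same question for an uncountable $\ka$ \emph{Kunen's problem at $\ka$}.

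Two positive answers are known near the first singular cardinal, both relative to large cardinals. Garti, Gitik and Shelah \cite{GGS}, building on \cite{GS}, obtained $\fraku(\aleph_\om)<2^{\aleph_\om}$ with $\aleph_\om$ strong limit. Raghavan and Shelah \cite{RS2} obtained $\fraku(\aleph_{\om+1})<2^{\aleph_{\om+1}}$. Their method, however, makes the power of a small cardinal larger than $\aleph_{\om+1}$. So the following case of Kunen's problem is left open.

\begin{question}\label{Q}
Can $\fraku(\mu^+)<2^{\mu^+}$ hold for a strong limit singular cardinal $\mu$? In particular, can it hold for $\mu=\aleph_\om$?
\end{question}

Some lower bounds are known for such $\mu$. Raghavan and Shelah \cite{RS1} proved $\mathfrak{d}(\mu^+)\le\fraku(\mu^+)$. Usuba \cite[Theorem 7.9]{U} proved $\fraku(\mu)\le\fraku(\mu^+)$, but $\fraku(\mu)$ can be as small as $\mu^+$ while $2^\mu$ is larger. Recently Wu \cite[Lemma 2]{W} showed that the character of a $(\sigma,\aleph_\om)$-regular ultrafilter, where $\sigma<\aleph_\om$, is at least the length of any scale modulo finite at $\aleph_\om$. This does not cover all uniform ultrafilters over $\aleph_{\om+1}$: the indecomposable ultrafilter used in \cite{RS2} has no such regularity.

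We answer Question \ref{Q} negatively for $\aleph_\om$. Nothing is assumed about the values of $2^{\aleph_\om}$ and $2^{\aleph_{\om+1}}$.

\begin{thm}\label{main1}
If $\aleph_\om$ is strong limit, then every uniform ultrafilter over $\aleph_{\om+1}$ has character $2^{\aleph_{\om+1}}$.
\end{thm}

By the two consistency results above, the strong limit assumption cannot be dropped, and $\aleph_{\om+1}$ cannot be replaced by $\aleph_\om$. Theorem \ref{main1} is a special case of the following.

\begin{thm}[Theorem \ref{final}]\label{main2}
Let $\mu<\aleph_\mu$ be a strong limit singular cardinal. Then $\fraku(\mu^+)=2^{\mu^+}$ in each of the following cases:
\begin{enumerate}
\item $\cf(\mu)>\om$.
\item $\mu=\theta^{+\om}$ for some infinite cardinal $\theta$.
\item $2^\mu<\mu^{+\om_1}$.
\end{enumerate}
\end{thm}

We do not settle Question \ref{Q} for every $\mu$. At fixed points of the aleph function we have the following partial result, and the remaining cases of countable cofinality are left open.

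\begin{thm}[Theorem \ref{lower}, Proposition \ref{step}]\label{main3}
Let $\mu$ be a strong limit singular cardinal of uncountable cofinality. Then $\fraku(\mu^+)\ge 2^\mu$. If moreover $2^\mu<\mu^{+\mu^+}$, then $\fraku(\mu^+)=2^{\mu^+}$.
\end{thm}

Our starting point is the proof of Usuba's decomposability theorem \cite[Theorem 7.3]{U}. By a theorem of Kanamori, a uniform ultrafilter over $\mu^+$ attaches to each index a subset of $\mu^+$ of size less than $\mu$. Usuba takes a scale of length $\mu^+$ and, at each index, forms the supremum of the corresponding functions at one sufficiently high coordinate. We form the same supremum for a different sequence of length $\mu^+$. Ours is built against a given base, inside a product whose cofinality exceeds the size of the base (Proposition \ref{scale}).

For $\aleph_\om$ this is not enough, since we cannot assume that there are scales modulo finite of length $2^{\aleph_\om}$. We avoid them by proving a dichotomy for arbitrary ultrafilters.

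\begin{thm}[Theorem \ref{dich}]
Let $\mu=\theta^{+\om}$ be strong limit, and $\calU$ an ultrafilter over a set $I$. Then either $\calU$ is $(\sigma,\mu)$-regular for some $\sigma<\mu$, or $|\om^I/\calU|\le\mu$.
\end{thm}

Finally, we pass from $2^\mu$ to $2^{\mu^+}$ by showing that, for every singular $\mu$, a tree with $\mu^+$ nodes has at most $\fraku(\mu^+)$ branches of length $\mu^+$ (Theorem \ref{tree}).

\section{Preliminaries}

Let $\calU$ be an ultrafilter over $I$. A property holds for \emph{almost all} $i$ if it holds on a set in $\calU$. We say that $\calU$ is \emph{$(\sigma,\nu)$-regular} if there are sets $s_i\in[\nu]^{<\sigma}$ ($i\in I$) such that each $\xi<\nu$ belongs to $s_i$ for almost all $i$. The set $\nu$ may be replaced by any set of size $\nu$. The property persists if $\sigma$ is increased or $\nu$ is decreased.

For a regular cardinal $\nu$, $\calU$ is \emph{$\nu$-decomposable} if some $f:I\to\nu$ is unbounded on every set in $\calU$. In that case the sets $s_i=f(i)$ witness that $\calU$ is $(\nu,\nu)$-regular.

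\begin{thm}[Kanamori, Corollary 2.4 in \cite{K}]\label{Kan}
For singular $\mu$, all uniform ultrafilters over $\mu^+$ are $(\mu,\mu^+)$-regular.
\end{thm}

\begin{thm}[Kunen and Prikry \cite{KP}]\label{KP}
If $\nu$ is regular and $\calU$ is $\nu^+$-decomposable, then $\calU$ is $\nu$-decomposable.
\end{thm}

Let $\fraka$ be a set of infinite regular cardinals and $J$ a proper ideal over $\fraka$. For $f,g\in\prod\fraka$, write $f<_Jg$ if $\{\nu\mid f(\nu)\ge g(\nu)\}\in J$. The product $\prod\fraka/J$ is \emph{$\la^+$-directed} if every family of at most $\la$ functions has a $<_J$-upper bound. Let $\Jbd$ denote the ideal of bounded sets. A \emph{scale} in $\prod\fraka$ is an increasing cofinal sequence in $\prod\fraka/\Jbd$. We need three facts from pcf theory.

\begin{thm}[Shelah, Chapter II, \S1 in \cite{Sh}]\label{pcf0}
If $\mu$ is singular, then there is a cofinal set $\fraka\subseteq\mu$ of regular cardinals, of order type $\cf(\mu)$, such that $\prod\fraka$ has a scale of length $\mu^+$.
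\end{thm}

\begin{thm}[Shelah, Chapter II, \S5 and Chapter VIII, \S1 in \cite{Sh}]\label{pcf1}
Let $\mu$ be a strong limit singular cardinal of uncountable cofinality, and $\la$ a cardinal with $\mu<\la<2^\mu$. Then there is a cofinal set $\fraka\subseteq\mu$ of regular cardinals, of order type $\cf(\mu)$, such that $\prod\fraka$ has a scale of length $\la^+$.
\end{thm}

If $\mu<\aleph_\mu$ is singular, then there is an infinite cardinal $\theta<\mu$ such that the interval $(\theta,\mu)$ contains at most $\theta$ regular cardinals.

\begin{thm}[Shelah, see Sections 3--5 and 7 in \cite{AM}]\label{pcf2}
Let $\mu$ be a strong limit singular cardinal, $\theta<\mu$ an infinite cardinal, and $\fraka$ the set of regular cardinals in $(\theta,\mu)$. Suppose $|\fraka|\le\theta$. For a cardinal $\la>\mu$, let $J_\la=\{\frakb\subseteq\fraka\mid\pcf(\frakb)\subseteq\la^+\}$.
\begin{enumerate}
\item $\max\pcf(\fraka)=2^\mu<\aleph_\mu$.
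\item If $\mu<\la<2^\mu$, then $J_\la$ is proper and $\prod\fraka/J_\la$ is $\la^+$-directed.
\item There are sets $\frakb_\nu\subseteq\fraka$, for regular $\nu>\mu$, such that each $J_\la$ is generated by the bounded subsets of $\fraka$ together with the sets $\frakb_\nu$ for $\nu\le\la$.
\end{enumerate}
\end{thm}

In Sections \ref{sec3}, \ref{sec5} and \ref{sec6} we keep the following notation. The cardinal $\mu$ is singular, $\ka=\mu^+$, $\calU$ is a uniform ultrafilter over $\ka$, and $\calB$ is a base for $\calU$ of size $\la=\chi(\calU)$. Thus $\la>\ka$.

\begin{note}\label{homog}
Let $A_x\subseteq\ka$ for $x\in Y$. Call $K\subseteq Y$ \emph{homogeneous on $X$} if either $X\subseteq A_x$ for all $x\in K$, or $X\cap A_x=\emptyset$ for all $x\in K$. Since $\calB$ is a base, $Y$ is the union of $\la$ sets, each homogeneous on some $X\in\calB$. So if all such homogeneous sets have size at most $\la$, then $|Y|\le\la$.
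\end{note}

\section{Lower bounds from regularity and from scales}\label{sec3}

We first treat ultrafilters with a fixed degree of regularity. The next proposition should be compared with Wu's lemma \cite[Lemma 2]{W}. It assumes that $\mu$ is strong limit, but it needs no scale and gives the bound $2^\mu$.

\begin{prop}\label{regular}
Suppose $\mu$ is strong limit and $\calU$ is $(\sigma,\mu)$-regular for some $\sigma<\mu$. Then $2^\mu\le\la$.
\end{prop}

\begin{proof}
We may assume that $\sigma$ is an infinite regular cardinal. For a set $R$ of sequences, write $R\res\gamma=\{t\res\gamma\mid t\in R\}$. Let $\calR$ be the family of all $R$ such that, for some $\beta_R<\mu$,
\[
R\subseteq{}^{\beta_R}2,\qquad |R|=\sigma,\qquad |R\res\gamma|<\sigma\ \text{ for all }\gamma<\beta_R.
\]
Since $\mu$ is strong limit, $|\calR|\le\mu$. Take $s_i\in[\calR]^{<\sigma}$ ($i<\ka$) such that each $R\in\calR$ belongs to $s_i$ for almost all $i$.

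Fix $i$, and let
\[
P_i=\bigcup\{R'\res\beta_R\mid R,R'\in s_i,\ \beta_R<\beta_{R'}\}.
\]
As $\sigma$ is regular, $|P_i|<\sigma$. So we can choose $t^0_{i,R},t^1_{i,R}\in R\setminus P_i$ for $R\in s_i$, in such a way that all the chosen sequences are distinct. By the definition of $P_i$, they are pairwise incomparable. For $x\in{}^\mu2$, put
\[
A_x=\{i<\ka\mid t^0_{i,R}\subseteq x\text{ for some }R\in s_i\}.
\]

Let $K\subseteq{}^\mu2$ be homogeneous on $X\in\calB$. Suppose $|K\res\beta|\ge\sigma$ for some $\beta<\mu$, and take the least such $\beta$. Any $R\subseteq K\res\beta$ of size $\sigma$ belongs to $\calR$. Fix such an $R$, and pick $i\in X$ with $R\in s_i$. There are $x_0,x_1\in K$ extending $t^0_{i,R}$ and $t^1_{i,R}$ respectively. Then $i\in A_{x_0}\setminus A_{x_1}$, which contradicts homogeneity.

Therefore $|K\res\beta|<\sigma$ for all $\beta<\mu$, and so $|K|\le\sigma^{\cf(\mu)}<\mu$. By Note \ref{homog}, $2^\mu\le\la$.
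\end{proof}

The following lemma is the main tool for the other ultrafilters. It rests on the fact that a supremum of $\mu^+$ functions from $\mu$ to $\mu$ is already the supremum of $\mu$ of them. For $Z\subseteq\ka\times\fraka$ and $\eta<\ka$, let $Z_\eta=\{\nu\mid\seq{\eta,\nu}\in Z\}$.

\begin{lemma}\label{key}
Let $\fraka\subseteq\mu$ be a set of infinite regular cardinals, and $J$ a proper ideal over $\fraka$ such that $\prod\fraka/J$ is $\la^+$-directed. Let $\calZ$ be a family of at most $\la$ subsets of $\ka\times\fraka$. Suppose that for each $Z\in\calZ$ there are unboundedly many $\eta<\ka$ with $Z_\eta\notin J$. Then there is a sequence $\seq{f_\eta\mid\eta<\ka}$ in $\prod\fraka$ such that no $Z\in\calZ$ and $f\in\prod\fraka$ satisfy
\begin{equation}\label{bound}
f_\eta(\nu)\le f(\nu)\quad\text{for all }\seq{\eta,\nu}\in Z.
\end{equation}
\end{lemma}

\begin{proof}
We choose the $f_\eta$ by recursion. Given $\seq{f_\xi\mid\xi<\eta}$, define for $Z\in\calZ$ and $\nu\in\fraka$
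\[
g_{Z,\eta}(\nu)=\sup\{f_\xi(\nu)\mid\xi<\eta,\ \seq{\xi,\nu}\in Z\}.
\]
By directedness, take $f_\eta$ such that $g_{Z,\eta}<_Jf_\eta$ for every $Z\in\calZ$ with $g_{Z,\eta}\in\prod\fraka$.

Suppose $Z$ and $f$ satisfy \eqref{bound}. Then $g_{Z,\eta}\le f$ everywhere, and so $g_{Z,\eta}\in\prod\fraka$, for all $\eta<\ka$. For each $\nu\in\fraka$, the sequence $\seq{g_{Z,\eta}(\nu)\mid\eta<\ka}$ is non-decreasing and has values below $\nu<\ka$. Hence it is eventually constant. Since $|\fraka|<\ka$, there is $\eta_0<\ka$ such that $g_{Z,\eta}=g_{Z,\eta_0}$ for all $\eta\ge\eta_0$.

Take $\eta\ge\eta_0$ with $Z_\eta\notin J$. For every $\nu\in Z_\eta$ we have
\[
f_\eta(\nu)\le g_{Z,\eta+1}(\nu)=g_{Z,\eta}(\nu).
\]
This contradicts $g_{Z,\eta}<_Jf_\eta$.
\end{proof}

The function $h$ in the next proof is modelled on the one in \cite[Theorem 7.3]{U}.

\begin{prop}\label{scale}
Suppose $\calU$ is not $(\sigma,\mu)$-regular for any $\sigma<\mu$. If $\fraka\subseteq\mu$ is a cofinal set of infinite regular cardinals, then $\prod\fraka/\Jbd$ is not $\la^+$-directed.
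\end{prop}

\begin{proof}
Suppose it is $\la^+$-directed. By Theorem \ref{Kan}, there are $s_i\in[\ka]^{<\mu}$ ($i<\ka$) such that each $\eta<\ka$ belongs to $s_i$ for almost all $i$. Let $\nu_i$ be the least element of $\fraka$ greater than $|s_i|$. By our assumption on $\calU$, the set $\{\nu_i\mid i\in X\}$ is unbounded in $\mu$ for every $X\in\calU$. For $X\in\calB$, put
\[
Z^X=\{\seq{\eta,\nu_i}\mid i\in X,\ \eta\in s_i\}.
\]
Every section $(Z^X)_\eta$ is unbounded, because $\{i\in X\mid\eta\in s_i\}\in\calU$. Apply Lemma \ref{key} to $\{Z^X\mid X\in\calB\}$ to obtain $\seq{f_\eta\mid\eta<\ka}$, and let
\[
h(i)=\sup\{f_\eta(\nu_i)\mid\eta\in s_i\}.
\]
Since $\nu_i$ is regular and $|s_i|<\nu_i$, we have $h(i)<\nu_i$.

For $X\in\calB$, define $k_X\in\prod\fraka$ by
\[
k_X(\nu)=\min\{h(i)\mid i\in X,\ \nu_i=\nu\},
\]
with $k_X(\nu)=0$ if there is no such $i$. Take $f\in\prod\fraka$ with $k_X<_{\Jbd}f$ for all $X\in\calB$. As $\{\nu_i\mid i\in X\}$ is unbounded, every $X\in\calB$ meets the set
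\[
A=\{i<\ka\mid h(i)<f(\nu_i)\}.
\]
Hence $A\in\calU$, and there is $X\in\calB$ with $X\subseteq A$. Now $Z^X$ and $f$ satisfy \eqref{bound}, a contradiction.
\end{proof}

\section{Regularity and the size of the ultrapower}

This section concerns an arbitrary ultrafilter. The first claim below uses a counting argument of Benda and Ketonen \cite{BK}, in the form given by Lipparini \cite{L}. The last part of the proof is a relativized version of Silver's construction of a finest partition for an indecomposable ultrafilter \cite{Si}.

\begin{thm}\label{dich}
Let $\mu=\theta^{+\om}$ be strong limit, and $\calU$ an ultrafilter over a set $I$. If $\calU$ is not $(\sigma,\mu)$-regular for any $\sigma<\mu$, then $|\om^I/\calU|\le\mu$.
\end{thm}

\begin{proof}
We may assume that $\theta$ is regular. Write $\theta_n=\theta^{+n}$. If $\calU$ were $(\theta_l,\theta_n)$-regular for a fixed $l$ and all $n$, then by taking the unions of the witnessing sets it would be $(\theta_{l+1},\mu)$-regular. So:
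\begin{equation}\label{nonreg}
\text{for every $l$ there is $n$ such that $\calU$ is not $(\theta_l,\theta_n)$-regular.}
\end{equation}
Let $c_l$ be the cofinality of the linear order $(\theta_l)^I/\calU$.

\begin{claim}
$c_l<\mu$ for all but finitely many $l$.
\end{claim}

\begin{proof}
Suppose first that $\calU$ is not $\theta_n$-decomposable for some $n$. By Theorem \ref{KP}, it is not $\theta_l$-decomposable for any $l\ge n$. Then the constant functions are cofinal in $(\theta_l)^I/\calU$, and $c_l=\theta_l$, for all $l\ge n$.

Now suppose that $\calU$ is $\theta_n$-decomposable, and hence $(\theta_n,\theta_n)$-regular, for every $n$. Let $l(n)\le n$ be least such that $\calU$ is $(\theta_{l(n)},\theta_n)$-regular. The function $n\mapsto l(n)$ is non-decreasing, and it is unbounded by \eqref{nonreg}. We show that
\begin{equation}\label{cof}
l(n)=l+1\quad\text{implies}\quad c_l=\theta_n.
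\end{equation}

Take $s_i\subseteq\theta_n$ of size at most $\theta_l$ witnessing $(\theta_{l+1},\theta_n)$-regularity, and fix injections $e_i:s_i\to\theta_l$. For $\xi<\theta_n$, let $u_\xi(i)=e_i(\xi)$ if $\xi\in s_i$, and $u_\xi(i)=0$ otherwise. For $h:I\to\theta_l$, let
\[
B_h=\{\xi<\theta_n\mid u_\xi(i)\le h(i)\text{ for almost all }i\}.
\]
The sets $\{\xi\in s_i\cap B_h\mid e_i(\xi)\le h(i)\}$ have size less than $\theta_l$, and each $\xi\in B_h$ belongs to almost all of them. Since $\calU$ is not $(\theta_l,\theta_n)$-regular, it follows that $|B_h|<\theta_n$. In particular the $u_\xi$ are cofinal, so $c_l\le\theta_n$. On the other hand, if $H$ is a cofinal family, then $\theta_n=\bigcup_{h\in H}B_h$, so $|H|\ge\theta_n$. This proves \eqref{cof}.

By \eqref{cof}, $l(n)$ is strictly increasing for large $n$. So the natural numbers $n-l(n)$ are eventually non-increasing, hence eventually constant. Thus all large integers are of the form $l(n)$, and the claim follows from \eqref{cof}.
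\end{proof}

Fix $l_0$ such that $c_l<\mu$ for all $l>l_0$, and let $\sigma=\theta_{l_0}$. For each $l>l_0$ choose fewer than $\mu$ functions from $I$ to $\theta_l$ which are cofinal modulo $\calU$. Let $Q$ be the set of all finite tuples of the chosen functions. We regard each $q\in Q$ as a single function on $I$. Then $|Q|\le\mu$, and each $q\in Q$ has range of size less than $\mu$.

\begin{claim}\label{fibres}
Let $\pi$ be a function on $I$ with range of size less than $\mu$. Then there are $q\in Q$ and $X\in\calU$ such that, for every $v$, $\pi$ takes at most $\sigma$ values on $X\cap q^{-1}\{v\}$.
\end{claim}

\begin{proof}
We prove this for $\pi:I\to\theta_n$, by induction on $n\ge l_0$. The case $n=l_0$ is trivial. Let $\pi:I\to\theta_{n+1}$. Take one of the chosen functions $p:I\to\theta_{n+1}$ and $X_0\in\calU$ such that $\pi\le p$ on $X_0$. Fix injections $e_\alpha:\alpha+1\to\theta_n$ for $\alpha<\theta_{n+1}$. Let $\pi'(i)=e_{p(i)}(\pi(i))$ for $i\in X_0$, and $\pi'(i)=0$ otherwise. The induction hypothesis gives $q'$ and $X'$ for $\pi'$. On $X_0$, the value $\pi(i)$ is determined by $p(i)$ and $\pi'(i)$. So $q=\seq{p}^\frown q'$ and $X=X_0\cap X'$ are as required.
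\end{proof}

Suppose now that $|\om^I/\calU|>\mu$. By \eqref{nonreg}, fix $n$ such that $\calU$ is not $(\sigma^+,\theta_n)$-regular. By recursion on $\xi<\theta_n$, choose $z_\xi:I\to\om$ which is not equal modulo $\calU$ to any function of the form
\begin{equation}\label{form}
i\longmapsto G\bigl(q(i),\seq{z_\zeta(i)\mid\zeta<\xi}\bigr),
\end{equation}
where $q\in Q$ and $G$ has values in $\om$. This is possible because $\mu$ is strong limit, so there are at most $\mu$ functions of this form.

Let $\pi(i)=\seq{z_\xi(i)\mid\xi<\theta_n}$. The range of $\pi$ has size at most $2^{\theta_n}<\mu$. Take $q$ and $X$ as in Claim \ref{fibres}. For $i\in X$, let
\[
F_i=\{\pi(i')\mid i'\in X,\ q(i')=q(i)\},
\]
and let $s_i$ be the set of all $\xi<\theta_n$ which are the first place of disagreement of two members of $F_i$. For $i\notin X$, let $s_i=\emptyset$. Then $|s_i|\le\sigma$.

By the choice of $n$, there is $\xi<\theta_n$ such that $X'=\{i\in X\mid\xi\notin s_i\}\in\calU$. If $i,i'\in X'$ satisfy $q(i)=q(i')$ and $\pi(i)\res\xi=\pi(i')\res\xi$, then $z_\xi(i)=z_\xi(i')$, as otherwise $\xi\in s_i$. So $z_\xi$ agrees on $X'$ with a function of the form \eqref{form}. This is a contradiction.
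\end{proof}

\section{The lower bound $2^\mu$}\label{sec5}

We now combine the results of the last two sections.

\begin{thm}\label{lower}
Let $\mu$ be a strong limit singular cardinal. Then $2^\mu\le\fraku(\mu^+)$ in each of the following cases:
\begin{enumerate}
\item $\cf(\mu)>\om$.
\item $\mu=\theta^{+\om}$ for some infinite cardinal $\theta$.
\item $\mu<\aleph_\mu$ and $2^\mu<\mu^{+\om_1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\la=\chi(\calU)<2^\mu$. By Proposition \ref{regular}, $\calU$ is not $(\sigma,\mu)$-regular for any $\sigma<\mu$.

(1). Theorem \ref{pcf1} gives a cofinal $\fraka\subseteq\mu$ such that $\prod\fraka/\Jbd$ is $\la^+$-directed. This contradicts Proposition \ref{scale}.

(2). Let $\fraka=\{\theta^{+n}\mid 0<n<\om\}$. We use the notation of Theorem \ref{pcf2}. Put $\frakb=\fraka\setminus\frakb_\ka$. Every member of $J_\ka$ meets $\frakb$ in a finite set. So by the $\ka^+$-directedness of $\prod\fraka/J_\ka$, any $\ka$ functions in $\prod\fraka$ have a common bound modulo finite on $\frakb$. Also $\frakb\setminus\theta^{+n}\notin J_\la$ for every $n$, since $J_\la$ is proper and contains $\frakb_\ka$ and all finite sets.

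By Theorem \ref{dich}, there is a family $F$ of at most $\mu$ functions from $\ka$ to $\om$ representing all elements of $\om^\ka/\calU$. Let $\calZ$ consist of the sets
\[
(X\cap z^{-1}\{n\})\times(\frakb\setminus\theta^{+n}),
\]
where $X\in\calB$, $z\in F$, $n<\om$, and $X\cap z^{-1}\{n\}$ is unbounded in $\ka$. Apply Lemma \ref{key} to $J_\la$ and $\calZ$, and let $\seq{f_\eta\mid\eta<\ka}$ be the resulting sequence.

There are $f\in\prod\fraka$ and $y:\ka\to\om$ such that $f_\eta(\nu)\le f(\nu)$ whenever $\eta<\ka$ and $\nu\in\frakb\setminus\theta^{+y(\eta)}$. Take $z\in F$ and $X\in\calB$ such that $y=z$ on $X$. Take $n$ such that $X\cap z^{-1}\{n\}$ is unbounded. The corresponding member of $\calZ$ satisfies \eqref{bound} with $f$, a contradiction.

(3). By (1), we may assume that $\cf(\mu)=\om$. Let $\fraka$ be as in Theorem \ref{pcf2}. There are only countably many sets $\frakb_\nu$ with $\mu<\nu\le\la$. Since $J_\la$ is proper, the complement in $\fraka$ of any finite union of them is unbounded in $\mu$. So there is a cofinal $\frakc\subseteq\fraka$ of order type $\om$ which meets each of them in a finite set. Then every member of $J_\la$ meets $\frakc$ in a finite set. Hence $\prod\frakc/\Jbd$ is $\la^+$-directed, which again contradicts Proposition \ref{scale}.
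\end{proof}

As $\fraku(\mu)\le2^\mu$, this strengthens Usuba's inequality $\fraku(\mu)\le\fraku(\mu^+)$ for these cardinals. In particular, his inequality is strict in the model of \cite{GGS}.

\section{Trees and the lower bound $2^{\mu^+}$}\label{sec6}

The first two results of this section hold for every singular $\mu$, strong limit or not. We begin with a form of the well-known colouring obtained from a scale by Todorcevic and Shelah (see Chapter II, \S4 in \cite{Sh}). We include the proof, since we need the colour classes to be large.

\begin{lemma}\label{colour}
There is $c:\ka\times\ka\to2$ with the following property. For every unbounded $B\subseteq\ka$ there is $\gamma<\ka$ such that, whenever $\gamma\le i<\ka$ and $\epsilon<2$, the set $\{\beta\in B\cap\gamma\mid c(\beta,i)=\epsilon\}$ has size $\mu$.
\end{lemma}

\begin{proof}
Let $\rho=\cf(\mu)$. By Theorem \ref{pcf0}, fix an increasing sequence $\seq{\nu_j\mid j<\rho}$ of regular cardinals with limit $\mu$, and a scale $\seq{f_\alpha\mid\alpha<\ka}$ in $\prod_j\nu_j$. Passing to a subsequence, we may assume that $\nu_j>\rho+\sup_{j'<j}\nu_{j'}$ for all $j$. If there is a largest $j$ with $f_\beta(j)\ge f_i(j)$, let $c(\beta,i)$ be the parity of this $j$. Otherwise let $c(\beta,i)=0$.

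Let $B\subseteq\ka$ be unbounded. Then $\{f_\beta\mid\beta\in B\}$ is cofinal modulo $\Jbd$. So there is $j_0<\rho$ such that $\{f_\beta(j)\mid\beta\in B\}$ is unbounded in $\nu_j$ for all $j\ge j_0$. For $j\ge j_0$, choose $C_j\subseteq B$ of size $\nu_j$ on which $\beta\mapsto f_\beta(j)$ is injective. Define $g\in\prod_j\nu_j$ by
\[
g(j)=\sup\{f_\beta(j)\mid j_0\le j'<j,\ \beta\in C_{j'}\}.
\]
Take $\gamma<\ka$ such that $\bigcup_jC_j\subseteq\gamma$ and $g<_{\Jbd}f_\gamma$.

Let $i\ge\gamma$, and take $j_1\ge j_0$ such that $g(j)<f_i(j)$ for all $j\ge j_1$. Fix $j\ge j_1$. There are $\nu_j$ many $\beta\in C_j$ with $f_\beta(j)\ge f_i(j)$. For such a $\beta$ and all $j'>j$, we have $f_\beta(j')\le g(j')<f_i(j')$. So $c(\beta,i)$ is the parity of $j$. Both parities occur unboundedly often below $\rho$, and the lemma follows.
\end{proof}

By a \emph{tree} we mean a subset $T$ of ${}^{<\ka}2$ closed under initial segments. Let $[T]$ be the set of all $x\in{}^\ka2$ whose proper initial segments lie in $T$.

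\begin{thm}\label{tree}
If $T$ is a tree with $|T|\le\ka$, then $|[T]|\le\la$.
\end{thm}

\begin{proof}
By Theorem \ref{Kan}, take $s_i\in[T]^{<\mu}$ ($i<\ka$) such that each $t\in T$ belongs to $s_i$ for almost all $i$. For $x\in[T]$ and $i<\ka$, let $\beta(x,i)$ be the least $\beta<\ka$ such that $x\res\beta$ has no extension in $s_i$. Let $c$ be as in Lemma \ref{colour}, and put
\[
A_x=\{i<\ka\mid c(\beta(x,i),i)=0\}.
\]
Let $K\subseteq[T]$ be homogeneous on $X\in\calB$. So there is $\epsilon<2$ such that $c(\beta(y,i),i)=\epsilon$ for all $y\in K$ and $i\in X$. By Note \ref{homog}, it suffices to show that $|K|\le\ka$.

Suppose not. At most $\ka$ members of $K$ are the unique member of $K$ extending some node of $T$. Fix an $x\in K$ which is not among them. Let $B$ be the set of all $\delta+1$ such that some $y\in K$ first differs from $x$ at $\delta$. Then $B$ is unbounded in $\ka$. For $\beta\in B$ fix a witness $y_\beta\in K$. The nodes $y_\beta\res\beta$, for $\beta\in B$, are pairwise incomparable.

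Take $\gamma$ for $B$ as in Lemma \ref{colour}. Choose $i\in X$ with $i\ge\gamma$ and $x\res\gamma\in s_i$. Since $|s_i|<\mu$, fewer than $\mu$ of the nodes $y_\beta\res\beta$ have an extension in $s_i$. So there is $\beta\in B\cap\gamma$ such that $c(\beta,i)=1-\epsilon$ and $y_\beta\res\beta$ has no extension in $s_i$. Every proper initial segment of $y_\beta\res\beta$ is an initial segment of $x\res\gamma\in s_i$. Hence $\beta(y_\beta,i)=\beta$, and therefore $c(\beta,i)=\epsilon$. This is a contradiction.
\end{proof}

A standard pruning argument reduces the full binary tree to a tree of size $\ka$.

\begin{prop}\label{step}
If $2^\mu\le\la$ and $2^\mu<\mu^{+\mu^+}$, then $\la=2^\ka$.
\end{prop}

\begin{proof}
Suppose $\la<2^\ka$. Take a tree $T$ of least size such that $|[T]|>\la$, and let $\nu=|T|$. Then $\nu\le|{}^{<\ka}2|=2^\mu$, and $\nu>\ka$ by Theorem \ref{tree}. Since $\ka<\nu<\ka^{+\ka}$, we have $\cf(\nu)\ne\ka$.

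Write $T$ as an increasing union of sets $T_j$ ($j<\cf(\nu)$) of size less than $\nu$. As $\ka<\nu$, we may assume that each $T_j$ is a tree. Because $\cf(\nu)\ne\ka$, each $x\in[T]$ has unboundedly many initial segments in a single $T_j$, and so belongs to $[T_j]$. By the minimality of $\nu$, we get $|[T]|\le\cf(\nu)\cdot\la=\la$. This is a contradiction.
\end{proof}

\begin{thm}\label{final}
Let $\mu<\aleph_\mu$ be a strong limit singular cardinal. Suppose that $\cf(\mu)>\om$, or $\mu=\theta^{+\om}$ for some infinite $\theta$, or $2^\mu<\mu^{+\om_1}$. Then every uniform ultrafilter over $\mu^+$ has character $2^{\mu^+}$.
\end{thm}

\begin{proof}
By Theorem \ref{lower}, $2^\mu\le\la$. By (1) of Theorem \ref{pcf2}, $2^\mu<\aleph_\mu<\mu^{+\mu^+}$. Now apply Proposition \ref{step}.
\end{proof}

Taking $\theta=\om$ gives Theorem \ref{main1}. Theorem \ref{main3} follows from (1) of Theorem \ref{lower} and Proposition \ref{step}. It has the following consequence, which needs no assumption on cardinal arithmetic.

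\begin{cor}
For every strong limit singular $\mu$ of uncountable cofinality,
\[
\fraku(\mu^+)\ge\min\{2^{\mu^+},\mu^{+\mu^+}\}.
\]
In particular, $\ZFC$ proves that $\fraku(\ka)=\ka^+<2^\ka$ fails for a proper class of regular cardinals $\ka$, for instance for $\ka=(\beth_{\om_1})^+$.
\end{cor}

\begin{proof}
If $\fraku(\mu^+)<\mu^{+\mu^+}$, then $2^\mu<\mu^{+\mu^+}$ by Theorem \ref{lower}. So Proposition \ref{step} applies.
\end{proof}

We finish with the cases that our arguments do not reach.

\begin{question}
\begin{enumerate}
\item Does $\fraku(\mu^+)=2^{\mu^+}$ hold for every strong limit singular $\mu$?
\item Does Theorem \ref{dich} hold for every strong limit $\mu$ of countable cofinality?
\item Suppose $\aleph_\om$ is strong limit. Must the reaping number $\mathfrak{r}(\aleph_{\om+1})$ be equal to $2^{\aleph_{\om+1}}$?
\end{enumerate}
\end{question}

\begin{thebibliography}{99}

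\bibitem{AM} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{BK} M.~Benda and J.~Ketonen, \emph{Regularity of ultrafilters}, Israel J. Math. 17 (1974), 231--240.

\bibitem{BMS} T.~Benhamou, J.~T.~Moore and L.~Serafin, \emph{Ultrafilters over successor cardinals and the Tukey order}, arXiv:2507.22307.

\bibitem{GGS} S.~Garti, M.~Gitik and S.~Shelah, \emph{Cardinal characteristics at $\aleph_\omega$}, Acta Math. Hungar. 160 (2020), 320--336.

\bibitem{GS} S.~Garti and S.~Shelah, \emph{The ultrafilter number for singular cardinals}, Acta Math. Hungar. 137 (2012), 296--301.

\bibitem{K} A.~Kanamori, \emph{Weakly normal filters and irregular ultrafilters}, Trans. Amer. Math. Soc. 220 (1976), 393--399.

\bibitem{KP} K.~Kunen and K.~Prikry, \emph{On descendingly incomplete ultrafilters}, J. Symbolic Logic 36 (1971), 650--652.

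\bibitem{L} P.~Lipparini, \emph{Every $(\lambda^+,\kappa^+)$-regular ultrafilter is $(\lambda,\kappa)$-regular}, Proc. Amer. Math. Soc. 128 (2000), 605--609.

\bibitem{RS1} D.~Raghavan and S.~Shelah, \emph{Two results on cardinal invariants at uncountable cardinals}, arXiv:1801.09369.

\bibitem{RS2} D.~Raghavan and S.~Shelah, \emph{A small ultrafilter number at smaller cardinals}, Arch. Math. Logic 59 (2020), 325--334.

\bibitem{Sh} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{Si} J.~Silver, \emph{Indecomposable ultrafilters and $0^\#$}, in: Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 357--363.

\bibitem{U} T.~Usuba, \emph{Monotonicity of the ultrafilter number function}, arXiv preprint, 2025.

\bibitem{W} F.~Wu, \emph{A large ultrafilter number at $\aleph_\omega$}, arXiv:2611.17643.

\end{thebibliography}

\end{document}
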